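\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aff}{{\rm Aff}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}

\title{A Short Proof of the Asymptotic Unitary Equivalence Theorem
for Simple $C^*$-algebras of Tracial Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital separable simple \CA\ of tracial rank at most one, and let
$C$ be a unital separable amenable \CA\ satisfying the Universal Coefficient
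Theorem. We prove that unital monomorphisms $\phi,\psi:C\to A$ are
asymptotically unitarily equivalent exactly when $[\phi]=[\psi]$ in $KK(C,A)$,
$\phi_T=\psi_T$ and $\overline{R}_{\phi,\psi}=0$. This contains a theorem of
H.~Lin, in which $C$ is simple of tracial rank at most one and
$\phi^{\ddag}=\psi^{\ddag}$ is a further hypothesis. The proof is carried out in
the algebra of paths in $A$. It needs no homotopy lemma, no approximate
uniqueness or existence theorem for maps into $A$, and no inductive limit
decomposition of $C$.
\end{abstract}

\section{Introduction}

Homomorphisms between \CA s can seldom be classified up to unitary equivalence,
and one allows the unitary to vary along a sequence or along a path. This paper
is about paths. Unital homomorphisms $\phi,\psi:C\to A$ are \emph{asymptotically
unitarily equivalent} if some continuous path of unitaries
$\{u_t:t\in[0,\infty)\}$ in $A$ satisfies
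$$
\lim_{t\to\infty}u_t^*\phi(c)u_t=\psi(c)\quad\text{for all } c\in C.
$$

Suppose that $C$ and $A$ are unital, separable and simple, of tracial rank at
most one, and that $C$ is amenable and satisfies the Universal Coefficient
Theorem (UCT). Lin proved (Theorem 7.2 of \cite{Lin}) that unital monomorphisms
$\phi,\psi:C\to A$ are asymptotically unitarily equivalent if and only if
$$
[\phi]=[\psi]\ \text{in } KK(C,A),\quad \phi^{\ddag}=\psi^{\ddag},\quad
\phi_T=\psi_T\quad\text{and}\quad \overline{R}_{\phi,\psi}=0.
$$
We give a short proof of this theorem (see \ref{main}). As in \cite{Lin}, $A$
need not be amenable or ${\cal Z}$-stable. The proof also shows that $C$ need
not be simple or of finite tracial rank, and that the second condition follows
from the other three. The applications to classification in \cite{Lin} are not
discussed here.

The rotation map comes from work of Kishimoto and Kumjian \cite{KK}. The case in
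which $A$ has tracial rank zero is in \cite{Lin0}, and later extensions are in
\cite{LN} and \cite{GLN2}. These proofs build the path out of a sequence. In
\cite{Lin}, one first writes $C$ as an AH-algebra, by the classification theorem
of \cite{LinTAI}. The approximate uniqueness theorem of \cite{LinAU} gives a
sequence of unitaries. This sequence is corrected twice, using an existence
theorem for almost commuting unitaries with prescribed Bott maps and Exel's trace
formula. Finally, consecutive terms are joined by the Basic Homotopy Lemma of
\cite{LinH}. None of these results is used below.

We work with paths from the start. Let $B$ be the algebra of bounded paths in $A$
modulo those tending to zero in norm, and let $J$ be the ideal of paths tending to
zero in trace. There are three steps. In Section 4 we show that polynomial
equations can be solved in $B/J$ if they can be solved in II$_1$ factors. This
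gives the facts we need about $K_*(B/J)$, and it lets us conjugate $\phi$ so that
it agrees with $\psi$ modulo $J$. In Section 5 one application of the UCT shows
that the resulting class in $KK(C,J)$ is zero. The stable uniqueness theorem of
$KK$-theory then gives a path of unitaries, but only after an infinite dimensional
scalar representation has been added to both maps. In Section 6 we find that
representation inside $B$, and this brings the path back to $A$.

Besides basic $KK$-theory, we quote three structural properties of $A$
(\ref{facts}), Connes' theorem on injective von Neumann algebras, and the stable
uniqueness theorem (\ref{DE}). The last is a statement about arbitrary coefficient
algebras, in which traces play no role. An approximate form of it \cite{LinS}
already underlies the uniqueness theorems on which \cite{Lin} depends.

The plan of treating a tracial quotient by von Neumann algebra methods and the
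ideal by $KK$-theory is due to Schafhauser \cite{Sch}. It was developed by
Carri\'on, Gabe, Schafhauser, Tikuisis and White \cite{CGSTW}, who use sequence
algebras and classify maps up to approximate unitary equivalence. That is the
work closest in method to ours. Asymptotic morphisms served a similar purpose to
$B$ in the purely infinite case \cite{Ph}. Gluing tracial solutions along almost
central projections is an idea from \cite{Oz} and \cite{CETW}, and Theorem
\ref{transfer} is a version for paths, proved here directly. The combination of
pure states and comparison in Section 6 is adapted from Matui and Sato \cite{MS}.
It takes the place of the absorption theorem of \cite{EK} and of $KK$-uniqueness
theorems such as those in \cite{CGSTW} and \cite{Sz}.

\section{Preliminaries}

\begin{NN}
For a unital \CA\ $E$, write $T(E)$ for its tracial state space, $U(E)$ for its
unitary group and $CU(E)$ for the closed subgroup generated by commutators. Put
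$SE=C_0((0,1),E)$. Traces are extended to $M_n(E)$ without normalization, and
$\rho_E:K_0(E)\to\Aff(T(E))$ is the usual pairing. A unital homomorphism
$\phi:C\to A$ induces $\phi_T:T(A)\to T(C)$ and
$\phi^{\ddag}:U(C)/CU(C)\to U(A)/CU(A)$. The normalized trace of a finite factor
is denoted by $\tr$.
\end{NN}

\begin{NN}\label{facts}
Let $A$ be a unital separable simple infinite dimensional \CA\ of tracial rank at
most one (written $TR(A)\le1$). Then $T(A)\ne\emptyset$, and $A$ has the following
properties.

(A1) There are \SCA s $D_n\subset A$, each a finite direct sum of algebras
$M_r$ and $C([0,1],M_r)$, whose units $p_n$ satisfy, for all $a\in A$,
$$
\|[p_n,a]\|\to0,\qquad {\rm dist}(p_nap_n,D_n)\to0,\qquad
\sup_{\tau\in T(A)}\tau(1-p_n)\to0.
$$
This is the definition (see Theorem 7.1 of \cite{LinTR} and 2.2 of \cite{LinTAI}).

(A2) For each $k\ge1$ there is a sequence of systems of $k\times k$ matrix units
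$\{e^{(n)}_{ij}\}$ in $A$ such that, for all $a\in A$,
$$
\|[e^{(n)}_{ij},a]\|\to0\quad\text{and}\quad
\sup_{\tau\in T(A)}\tau\Big(1-\sum_{i=1}^ke^{(n)}_{ii}\Big)\to0.
$$
This is tracial approximate divisibility (Theorem 5.4 of \cite{LinTAI}), together
with the fact that $M_r$ contains a copy of $M_k$ whose unit has corank less than
$k$ when $r\ge k$.

(A3) Put $d_\tau(a)=\lim_n\tau(a^{1/n})$. If $a,b\in A_+$ and
$d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then for each $\eta>0$ there is
$y\in A$ with $y^*y=(a-\eta)_+$ and $yy^*\in\overline{bAb}$. This is strict
comparison (see 9.10 and 9.11 of \cite{GLN1}, and 2.4 of \cite{Ro}).
\end{NN}

\begin{df}\label{BJQ}
For such an $A$, put $\|a\|_2=\sup_{\tau\in T(A)}\tau(a^*a)^{1/2}$ and
$$
B=C_b([0,\infty),A)/C_0([0,\infty),A),\qquad
J=\{b\in B:\lim_{t\to\infty}\|b(t)\|_2=0\},\qquad Q=B/J.
$$
The constant functions give unital embeddings of $A$ into $B$ and into $Q$.
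\end{df}

\begin{NN}\label{det}
Let $\tau\in T(E)$ and let $w$ be a continuous path of unitaries in $M_n(E)$,
defined on a compact interval. Its de la Harpe--Skandalis determinant \cite{HS} is
$$
\Delta_\tau(w)=\frac1{2\pi i}\sum_j\tau\big(\log(w(s_j)w(s_{j-1})^*)\big),
$$
for any sufficiently fine partition $\{s_j\}$. If $w$ is piecewise smooth, this
equals $\frac1{2\pi i}\int\tau(w'(s)w(s)^*)\,ds$. The determinant is additive
under concatenation and under pointwise products. In particular,
\begin{equation}\label{conj}
\Delta_\tau(v^*wv)=\Delta_\tau(w)\quad\text{for every unitary path } v.
\end{equation}
If $w$ is a loop based at $1$, then $\Delta_\tau(w)$ is the value of $\tau$ on
$[w]\in K_1(SE)\cong K_0(E)$.
\end{NN}

\begin{NN}\label{pair}
Kasparov products are written from left to right, with the sign $\times$. We say
that $C$ satisfies the UCT \cite{RS} if, for every separable $I$, the natural
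sequence
$$
0\to{\rm Ext}(K_*(C),K_{*+1}(I))\to KK(C,I)\to\Hom(K_*(C),K_*(I))\to0
$$
is exact. Let $C$ and $E$ be unital separable \CA s and let $I$ be an ideal of $E$.
Unital homomorphisms $\alpha,\beta:C\to E$ which agree modulo $I$ define a class
$[\alpha,\beta]\in KK(C,I)$ (see 17.6 of \cite{Bl}). It is natural in $C$ and in
$(E,I)$, and on $K_1$ it sends $[w]$ to $[\alpha(w)\beta(w)^*]$.
\end{NN}

\begin{thm}[Dadarlat--Eilers, Kasparov]\label{DE}
In the situation of {\rm\ref{pair}}, suppose that $C$ is amenable and that
$[\alpha,\beta]=0$. Let $\sigma$ be a faithful unital representation of $C$, of
infinite multiplicity, on a separable Hilbert space $H$. Let $\alpha\oplus\sigma$
and $\beta\oplus\sigma$ act on the Hilbert $I$-module
${\cal E}=I\oplus(H\otimes I)$. Then there is a norm continuous path of unitaries
$\{v_s:s\in[0,\infty)\}$ in $1+{\cal K}({\cal E})$ such that
$$
\lim_{s\to\infty}\|(\alpha\oplus\sigma)(c)v_s-v_s(\beta\oplus\sigma)(c)\|=0
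\quad\text{for all } c\in C.
$$
\end{thm}

This is Theorem 3.8 of \cite{DE} (see also \cite{GS}), applied with the
representation $\sigma\oplus0$, which is absorbing by Theorem 6 of \cite{Kas}. The
unitaries obtained there act on a larger module, where both maps have zero
summands. They asymptotically commute with the common image of $1_C$, which is the
projection onto ${\cal E}$. Compressing to ${\cal E}$, taking unitary parts for
large $s$ and dividing by the scalar part gives the form above.

\section{Rotation maps}

\begin{df}\label{rot}
Let $C$ and $A$ be unital separable \CA s with $T(A)\ne\emptyset$, and let
$\phi,\psi:C\to A$ be unital monomorphisms. Their mapping torus is
$$
M=\{f\in C([0,1],A): f(0)=\phi(c)\text{ and }f(1)=\psi(c)\text{ for some }c\in C\}.
$$
Putting $\pi_0(f)=c$, we get a semisplit extension
\begin{equation}\label{torus}
0\to SA\stackrel{\imath}{\to}M\stackrel{\pi_0}{\to}C\to0,
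\end{equation}
whose class in $KK^1(C,SA)\cong KK(C,A)$ is $[\phi]-[\psi]$, up to sign. If
$\phi_T=\psi_T$, the formula $R_{\phi,\psi}([w])(\tau)=\Delta_\tau(w)$ defines a
homomorphism $R_{\phi,\psi}:K_1(M)\to\Aff(T(A))$, and
$R_{\phi,\psi}\circ\imath_*=\rho_A$ on $K_1(SA)\cong K_0(A)$.

Suppose also that $[\phi]=[\psi]$ in $KK(C,A)$. Then $(\pi_0)_*:K_1(M)\to K_1(C)$
has a right inverse $\theta_1$. As in 3.4 of \cite{Lin}, we write
$\overline{R}_{\phi,\psi}=0$ if $R_{\phi,\psi}\circ\theta_1=\rho_A\circ\nu$ for
some $\nu\in\Hom(K_1(C),K_0(A))$. The choice of $\theta_1$ is immaterial, since two
choices differ by a map into $\imath_*(K_0(A))$.
\end{df}

\begin{lem}\label{split}
Suppose that $C$ satisfies the UCT, $[\phi]=[\psi]$ in $KK(C,A)$, $\phi_T=\psi_T$
and $\overline{R}_{\phi,\psi}=0$. Then there is $\theta\in KK(C,M)$ with
$\theta\times[\pi_0]=[{\rm id}_C]$ and $R_{\phi,\psi}\circ\theta_*=0$ on $K_1(C)$.
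\end{lem}

\begin{proof}
The class of (\ref{torus}) is zero, so the exact sequence in $KK(C,-)$ gives
$\theta'\in KK(C,M)$ with $\theta'\times[\pi_0]=[{\rm id}_C]$. Write
$R_{\phi,\psi}\circ\theta'_*=\rho_A\circ\nu$. By the UCT, some $\xi\in KK(C,SA)$
induces $\nu$ on $K_1(C)$. Take $\theta=\theta'-\xi\times[\imath]$.
\end{proof}

\begin{thm}\label{nec}
If $\phi$ and $\psi$ are asymptotically unitarily equivalent, then $[\phi]=[\psi]$
in $KK(C,A)$, $\phi^{\ddag}=\psi^{\ddag}$, $\phi_T=\psi_T$ and
$\overline{R}_{\phi,\psi}=0$.
\end{thm}

\begin{proof}
Let $\{u_t\}$ implement the equivalence. Clearly $\phi_T=\psi_T$. For $w\in U(C)$,
the unitary $\phi(w)^*\psi(w)$ is the limit of the commutators
$\phi(w)^*u_t^*\phi(w)u_t$, so $\phi^{\ddag}=\psi^{\ddag}$.

Join $1$ to $\diag(u_0,u_0^*)$ in $U(M_2(A))$, continue along $\diag(u_t,u_t^*)$,
and reparametrize. This gives a path $\{V(s):s\in[0,1)\}$. The formulas
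$$
\gamma(c)(s)=V(s)^*\diag(\phi(c),0)V(s)\quad(s<1),\qquad
\gamma(c)(1)=\diag(\psi(c),0)
$$
define a homomorphism $\gamma:C\to M_2(M)$. It is a homotopy, so $[\phi]=[\psi]$,
and $\gamma_*$ is a right inverse of $(\pi_0)_*$. If $w\in U(M_n(C))$, then
$\gamma_*[w]$ is represented by a continuous unitary path $W$ on $[0,1]$ with
$W(s)=V(s)^*\diag(\phi(w),1)V(s)$ for $s<1$. By (\ref{conj}),
$\Delta_\tau(W|_{[0,s]})=0$ for $s<1$, while $\Delta_\tau(W|_{[s,1]})\to0$ as
$s\to1$. Hence $R_{\phi,\psi}\circ\gamma_*=0$.
\end{proof}

\section{Solving equations in the tracial quotient}

Throughout Sections 4, 5 and 6, $A$ is as in \ref{facts}, and $B$, $J$ and $Q$ are
as in \ref{BJQ}.

\begin{NN}\label{system}
For a tuple $x=(x_1,\dots,x_d)$, put $\|x\|=\max_i\|x_i\|$. A \emph{polynomial}
over $Q$ is a finite sum of expressions $b_0z_1b_1\cdots z_mb_m$, where $m\ge0$,
$b_i\in Q$ and $z_i\in\{x_1,x_1^*,\dots,x_d,x_d^*\}$. Consider a sequence of such
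polynomials $P_1,P_2,\dots$, with $d$ fixed. Rescale $P_j$ so that the sum of the
numbers $\|b_0\|\cdots\|b_m\|$ over its terms is at most $2^{-j}$, and put
$$
F(x)=\sum_{j=1}^\infty P_j(x)^*P_j(x)\qquad(\|x\|\le1).
$$
The series converges uniformly and $0\le F(x)\le1$. This remains true if each
coefficient $b$ is replaced by an element $L(b)$ of another \CA\ with
$\|L(b)\|\le\|b\|$. We denote the resulting function by $F^L$.

Lift the coefficients to $C_b([0,\infty),A)$ without increasing their norms.
Evaluating them at $t$ gives a function $F_t$ on the unit ball of $A^d$, and
$F_t(x)$ is jointly continuous in $t$ and $x$.
\end{NN}

\begin{NN}\label{stagger}
We will interpolate as follows. Suppose that tuples $x^{(i)}$ with $\|x^{(i)}\|<1$
are attached to the points $s_i$ of a partition of an interval, and let $k\ge1$.
Divide each $[s_i,s_{i+1}]$ into $k$ equal parts. For $1\le l\le k$, let $y_l$ be
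the continuous path which on $[s_i,s_{i+1}]$ equals $x^{(i)}$ before the $l$-th
part, is affine on that part, and equals $x^{(i+1)}$ after it. We call
$y_1,\dots,y_k$ the \emph{staggered paths}. They satisfy $\|y_l(s)\|<1$ and
$y_l(s_i)=x^{(i)}$. For each $s\in[s_i,s_{i+1}]$, \emph{all but at most one} of the
$y_l(s)$ belong to $\{x^{(i)},x^{(i+1)}\}$.
\end{NN}

\begin{lem}\label{average}
Let $X\subset[0,\infty)$ be compact, let $y_1,\dots,y_k:X\to A^d$ be continuous with
$\|y_l(t)\|<1$, and let $\ep>0$. Then there is a continuous $z:X\to A^d$ with
$\|z(t)\|<1$ such that
$$
\tau\big(F_t(z(t))\big)\le\frac1k\sum_{l=1}^k\tau\big(F_t(y_l(t))\big)+\ep
\quad\text{for all } t\in X\text{ and }\tau\in T(A),
$$
and such that $z(t)=y_1(t)$ whenever $y_1(t)=\dots=y_k(t)$.
\end{lem}

\begin{proof}
Take $e_{ij}=e_{ij}^{(n)}$ from (A2), put $e_0=1-\sum_le_{ll}$, and define
$$
z(t)=e_0y_1(t)+\sum_{l=1}^ke_{ll}y_l(t).
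$$
The last assertion is clear. Below, $o(1)$ refers to $n\to\infty$ and is uniform in
$t$ and $\tau$. The commutators in (A2) tend to zero uniformly on compact subsets
of $A$. Hence $\|z(t)\|\le\max_l\|y_l(t)\|+o(1)$ and, in norm,
$$
F_t(z(t))=e_0F_t(y_1(t))+\sum_{l=1}^ke_{ll}F_t(y_l(t))+o(1).
$$
The first term has trace $o(1)$. For $a=F_t(y_l(t))$ and each $i$, we have
$\tau(e_{ll}a)=\tau(e_{il}ae_{li})=\tau(e_{ii}a)+o(1)$. Averaging over $i$ gives
$\tau(e_{ll}a)\le\tau(a)/k+o(1)$. So any sufficiently large $n$ will do.
\end{proof}

\begin{thm}\label{transfer}
Suppose that, for every unital homomorphism $\pi$ from $Q$ into a {\rm II}$_1$
factor $N$,
$$
\inf\{\tr(F^\pi(x)):x\in N^d,\ \|x\|\le1\}=0.
$$
Then there is $x\in Q^d$ such that $P_j(x)=0$ for all $j$.
\end{thm}

\begin{proof}
Fix a free ultrafilter on the positive integers. Recall that a tracial ultraproduct
of finite factors is a finite factor, and that its contractions lift to sequences
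of contractions. Put
$$
\mu(t)=\sup_\pi\ \inf_{\|x\|\le1}\tr(F_t^\pi(x)),
$$
where $\pi$ runs over the unital homomorphisms from $A$ into II$_1$ factors.

\emph{Step 1: $\mu(t)\to0$ as $t\to\infty$.} Otherwise there are $\delta>0$,
$t_n\to\infty$ and $\pi_n:A\to N_n$ with $\tr(F_{t_n}^{\pi_n}(x))\ge\delta$ whenever
$\|x\|\le1$. Since $\tr\circ\pi_n\in T(A)$, the formula $\pi(b)=(\pi_n(b(t_n)))_n$
defines a unital homomorphism from $Q$ into the tracial ultraproduct of the $N_n$.
It satisfies $\tr(F^\pi(x))\ge\delta$ whenever $\|x\|\le1$, contrary to the
hypothesis.

\emph{Step 2: given $t$ and $\ep>0$, there is $x\in A^d$ with $\|x\|<1$ and
$\tau(F_t(x))\le\mu(t)+4\ep$ for all $\tau\in T(A)$.} With $D_n$ and $p_n$ as in
(A1), choose maps $L_n:A\to D_n$, not necessarily linear, with
$\|L_n(a)\|\le\|a\|$ and $\|L_n(a)-p_nap_n\|\to0$ for all $a\in A$. Put
$G_n=F_t^{L_n}$. Since $\|L_n(a)-a\|_2\to0$, we have, for large $n$,
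\begin{equation}\label{GF}
|\tau(G_n(y)-F_t(y))|\le\ep\quad\text{for all }\tau\in T(A)
\text{ and } y\in D_n^d\text{ with }\|y\|\le1.
\end{equation}

We claim that, for large $n$, every irreducible representation
$\sigma:D_n\to M_r$ admits $y\in M_r^d$ with
\begin{equation}\label{local}
\|y\|<1\quad\text{and}\quad \tr(G_n^\sigma(y))<\mu(t)+\ep.
\end{equation}
If not, pass to a subsequence and choose for each $n$ a representation $\sigma_n$
which admits no such $y$. By (A1), $\pi(a)=(\sigma_n(L_n(a)))_n$ is a unital
homomorphism from $A$ into a tracial ultraproduct of matrix algebras. This factor is
of type II$_1$, because $A$ is simple and infinite dimensional. But
$\tr(F_t^\pi(x))\ge\mu(t)+\ep$ whenever $\|x\|\le1$, which contradicts the
definition of $\mu(t)$.

Fix a large $n$ and an integer $k>1/\ep$. Consider a summand $C([0,1],M_r)$ of
$D_n$. A tuple which satisfies (\ref{local}) for the evaluation at one point does
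so at all nearby points. By compactness, there are a partition $\{s_i\}$ of $[0,1]$
and tuples $x^{(i)}\in M_r^d$ such that $x^{(i)}$ satisfies (\ref{local}) at all
points of the intervals adjacent to $s_i$. Let $y_1,\dots,y_k$ be the staggered
paths. On a summand $M_r$, let all the $y_l$ be one tuple satisfying (\ref{local}).
We obtain $y_1,\dots,y_k\in D_n^d$ with $\|y_l\|<1$ and
$$
\frac1k\sum_{l=1}^k\tr\big(\sigma(G_n(y_l))\big)\le\mu(t)+\ep+\frac1k
\le\mu(t)+2\ep
$$
for every irreducible $\sigma$. The restriction of any $\tau\in T(A)$ to $D_n$ is
an integral of the traces $\tr\circ\sigma$ against a measure of mass at most one.
So (\ref{GF}) gives $\frac1k\sum_l\tau(F_t(y_l))\le\mu(t)+3\ep$. Now apply
\ref{average} with $X=\{t\}$.

\emph{Step 3.} By Steps 1 and 2, the continuity of $F_t$ in $t$, and the compactness
of bounded intervals, there are $0=t_0<t_1<\cdots\to\infty$, numbers $\ep_i\to0$
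and tuples $x^{(i)}\in A^d$ with $\|x^{(i)}\|<1$ such that
$\tau(F_t(x^{(i)}))\le\ep_i$ for all $\tau$ and all $t$ in the intervals adjacent
to $t_i$. On $[t_i,t_{i+1}]$, apply \ref{average} with $\ep=1/(i+1)$ to the $k=i+1$
staggered paths from $x^{(i)}$ to $x^{(i+1)}$. The resulting paths agree at the
points $t_i$, so they form a bounded continuous path $z:[0,\infty)\to A^d$. For
$t\in[t_i,t_{i+1}]$,
$$
\sup_{\tau\in T(A)}\tau(F_t(z(t)))\le\max\{\ep_i,\ep_{i+1}\}+\frac2{i+1}.
$$
The right side tends to zero, so the image of $z$ in $Q^d$ is a zero of every $P_j$.
\end{proof}

\begin{cor}\label{KQ}
{\rm (1)} Every unitary in $M_n(Q)$ is the exponential of a skew-adjoint element.
In particular, $K_1(Q)=0$.

{\rm (2)} The group $K_0(Q)$ is divisible, and $\rho_Q$ is injective.

{\rm (3)} Let $C$ be a unital separable amenable \CA, and let $\phi,\psi:C\to A$ be
unital homomorphisms with $\phi_T=\psi_T$. Then there is a self-adjoint $h\in B$
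such that $e^{-ih}\phi(c)e^{ih}-\psi(c)\in J$ for all $c\in C$.
\end{cor}

\begin{proof}
We apply \ref{transfer} four times, regarding the entries of unknown matrices as the
variables. Let $\pi:Q\to N$ be a unital homomorphism into a II$_1$ factor.

(1) For $w\in U(M_n(Q))$, consider the equations
$$
v^*v=vv^*=1,\qquad v^2=w,\qquad v+v^*=2y^*y.
$$
In $M_n(N)$ they are solved by contractions, using the Borel functional calculus of
$\pi(w)$. So they have a solution in $M_n(Q)$. The spectrum of $v$ lies in the right
half of the circle. Hence $v$ is an exponential, and so is $w=v^2$.

(2) Let $p\in M_n(Q)$ be a projection and let $k\ge1$. The equations
$$
q=q^*=q^2,\qquad v_i^*v_j=\delta_{ij}q,\qquad \sum_{i=1}^kv_iv_i^*=p
$$
can be solved in the II$_1$ factor $M_n(N)$, hence in $M_n(Q)$. Thus $[p]=k[q]$.
Next let $p,p'\in M_n(Q)$ be projections which agree on $T(Q)$. Since
$\tr\circ\pi\in T(Q)$, the equations $v^*v=p$ and $vv^*=p'$ can be solved in
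$M_n(N)$, hence in $M_n(Q)$. Thus $[p]=[p']$.

(3) Let $\{c_j\}$ be dense in $C$, and consider the equations $v^*v=vv^*=1$ and
$\phi(c_j)v=v\psi(c_j)$. The maps $\pi\circ\phi$ and $\pi\circ\psi$ induce the same
trace on $C$. So they extend to trace preserving embeddings into $N$ of the von
Neumann algebra generated by the GNS representation of that trace. This algebra is
hyperfinite, by Connes' theorem \cite{Co}. On each of its unital finite dimensional
subalgebras the two embeddings are unitarily equivalent, since $N$ is a factor.
Hence the infimum in \ref{transfer} is zero, and there is a solution $v\in U(Q)$.
By (1), $v$ is the image of $e^{ih}$ for some self-adjoint $h\in B$.
\end{proof}

\section{A vanishing theorem}

\begin{thm}\label{vanish}
Let $C$ be a unital separable amenable \CA\ satisfying the UCT, and let
$\phi,\psi:C\to A$ be unital monomorphisms with $[\phi]=[\psi]$ in $KK(C,A)$,
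$\phi_T=\psi_T$ and $\overline{R}_{\phi,\psi}=0$. Then there are a separable \SCA\
$B'\subset B$ containing $A$ and a unitary $u\in B'$ such that
$\phi'=u^*\phi(\cdot)u$ agrees with $\psi$ modulo $J'=B'\cap J$, and
$$
[\phi',\psi]=0\quad\text{in } KK(C,J').
$$
\end{thm}

\begin{proof}
Take $h$ from \ref{KQ}(3). Put $u=e^{ih}$ and $u_s=e^{i(1-s)h}$ for $s\in[0,1]$.

The groups $K_*(Q)$ are the inductive limits of the countable groups $K_*(Q_0)$,
where $Q_0\subset Q$ is separable. So, by \ref{KQ}, there are separable \SCA s
$Q_1\subset Q_2\subset\cdots$ of $Q$, containing the images of $A$ and $h$, with
the following properties. The map $K_1(Q_n)\to K_1(Q_{n+1})$ is zero. Each element
of $K_0(Q_n)$ becomes divisible by every positive integer in $K_0(Q_{n+1})$, and it
vanishes there if it vanishes in $K_0(Q)$. Let $Q'=\overline{\bigcup_nQ_n}$. Then
$K_1(Q')=0$, and $K_0(Q')$ is a divisible subgroup of $K_0(Q)$. Choose a separable
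$B'\subset B$ which contains $A$ and $h$ and has image $Q'$.

Consider the ideal
$$
I=\{g\in C([0,1],B'):g(0)\in J'\text{ and } g(1)=0\}
$$
of $C([0,1],B')$. It maps onto $SQ'$ with contractible kernel $C_0([0,1),J')$.
Hence $K_0(I)=0$, and $K_1(I)\cong K_1(SQ')\cong K_0(Q')$ is divisible. By the UCT,
\begin{equation}\label{uct}
KK(C,I)\cong\Hom(K_1(C),K_1(I)).
\end{equation}

Define unital homomorphisms $\alpha,\beta$ from the mapping torus $M$ to
$C([0,1],B')$ by
$$
\alpha(f)(s)=u_s^*f(s)u_s\quad\text{and}\quad\beta(f)(s)=\psi(\pi_0(f)).
$$
At $s=1$ they agree, and at $s=0$ they are $\phi'\circ\pi_0$ and $\psi\circ\pi_0$.
So they define $\kappa=[\alpha,\beta]\in KK(M,I)$, and evaluation at zero,
${\rm ev}_0:I\to J'$, satisfies
$$
\kappa\times[{\rm ev}_0]=[\pi_0]\times[\phi',\psi].
$$

Let $w\in U(M_n(M))$. The image of $\kappa_*[w]$ in $K_1(SQ)$ is the class of the
loop $s\mapsto u_s^*w(s)u_s\psi(\pi_0(w))^*$. By \ref{det}, the value of
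$\tau\in T(Q)$ on this class is
$$
\Delta_\tau(w)=R_{\phi,\psi}([w])(\tau|_A).
$$
Since $K_1(I)$ embeds in $K_0(Q)$ and $\rho_Q$ is injective, $\kappa_*$ vanishes on
the kernel of $R_{\phi,\psi}$. Take $\theta$ from \ref{split}. Then
$\theta\times\kappa$ induces zero on $K_1(C)$, so $\theta\times\kappa=0$ by
(\ref{uct}). Therefore
$$
[\phi',\psi]=\theta\times[\pi_0]\times[\phi',\psi]
=\theta\times\kappa\times[{\rm ev}_0]=0.\qedhere
$$
\end{proof}

\section{Removing the stabilization}

\begin{lem}\label{room}
Let $a\in A_+$ be non-invertible and let $e,h\in J_+$. Then there is $x\in J$ such
that $x^*x=e$ and $ax=hx=0$.
\end{lem}

\begin{proof}
For $0<\eta<1$, the element $b=(\eta-a)_+$ is non-zero. As $A$ is simple,
$\delta(\eta)=\min_{\tau\in T(A)}\tau(b^2)>0$. We first prove the following.

$(*)$ \emph{If $f,g\in A_+$, $\|f\|\le1$ and $\tau(f+g)<\delta(\eta)$ for all
$\tau\in T(A)$, then there is $y\in A$ with $y^*y=(f-2\eta)_+$ and
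$y^*(a+g)y\le\eta$.}

Put $k=(\eta-a-g)_+$. Since $\|k\|\le\eta$ and $0\le b\le1$,
$$
\eta\,d_\tau(k)\ge\tau(bk)\ge\tau(b(\eta-a-g))\ge\tau(b^2)-\tau(g)
>\tau(f)\ge\eta\,d_\tau((f-\eta)_+).
$$
By (A3), there is $y$ with $y^*y=(f-2\eta)_+$ and $yy^*\in\overline{kAk}$. Then
$y^*(\eta-a-g)y=y^*ky\ge0$, which proves $(*)$.

We may represent $e$ and $h$ by paths of positive contractions. Choose
$t_0<t_1<\cdots\to\infty$ so that the norm oscillations of these paths on
$[t_i,t_{i+1}]$ tend to zero. Since $e,h\in J$, there are $\eta_i\in(0,1)$, tending
to zero slowly, such that
$$
\tau\big(e(t_i)+e(t_{i-1})+h(t_i)\big)<\delta(\eta_i)
\quad\text{for all }\tau\in T(A)
$$
and all large $i$. Discarding finitely many points, we may assume this for all
$i\ge1$. Put $y_0=0$, and obtain $y_i$ inductively from $(*)$ with
$$
\eta=\eta_i,\qquad f=e(t_i),\qquad g=h(t_i)+y_{i-1}y_{i-1}^*.
$$
This is possible because $\tau(y_{i-1}y_{i-1}^*)\le\tau(e(t_{i-1}))$. The four
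sequences
$$
y_i^*y_i-e(t_i),\qquad ay_i,\qquad h(t_i)y_i,\qquad y_{i-1}^*y_i
$$
tend to zero in norm. Define $x(t)=0$ for $t\le t_0$, and
$$
x((1-r)t_i+rt_{i+1})=\sqrt{1-r}\,y_i+\sqrt r\,y_{i+1}\qquad(0\le r\le1).
$$
Then $x^*x=e$ and $ax=hx=0$ in $B$. The first equation shows that $x\in J$.
\end{proof}

\begin{thm}\label{destab}
Let $C$ be a unital separable amenable \CA\ and let $\psi:C\to A$ be a unital
monomorphism. Let $B'\subset B$ be a separable \SCA\ containing $A$, and put
$J'=B'\cap J$. Suppose that a unital homomorphism $\phi':C\to B'$ agrees with $\psi$
modulo $J'$ and that $[\phi',\psi]=0$ in $KK(C,J')$. Then there is a continuous path
of unitaries $\{w_s:s\in[0,\infty)\}$ in $B$ such that
$$
\lim_{s\to\infty}\|\phi'(c)w_s-w_s\psi(c)\|=0\quad\text{for all } c\in C.
$$
\end{thm}

\begin{proof}
Choose a sequence of pure states $\lambda_i$ of $C$, each occurring infinitely
often, such that the direct sum $(\sigma,H)$ of their GNS representations is
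faithful. Let $\xi_i\in H$ be the corresponding cyclic vectors. The left ideal
$L_i=\{c:\lambda_i(c^*c)=0\}$ has the form $\overline{Ca_i}$ for a non-invertible
$a_i\in C_+$, and $\ker\lambda_i=L_i+L_i^*$ (3.13.6 of \cite{Ped}). So, for $x\in B$,
$$
\psi(a_i)x=0\quad\text{implies}\quad x^*\psi(c)x=\lambda_i(c)x^*x
\quad\text{for all } c\in C.
$$
Also $\psi(a_i)$ is not invertible, since $\psi$ is injective.

Let $e$ be strictly positive in $J'$, and let $\{c_m\}$ be dense in the unit ball
of $C$. Choose $x_1,x_2,\dots\in J$ inductively, applying \ref{room} to $\psi(a_i)$,
$e^2$ and
$$
h=e+\sum_{j<i}\sum_{m=1}^\infty2^{-m}\psi(c_m)x_jx_j^*\psi(c_m)^*.
$$
Then $J'x_i=0$. Since $J'\psi(C)\subset J'$, we obtain, for all $c\in C$,
\begin{equation}\label{xi}
x_i^*\psi(c)x_j=\delta_{ij}\lambda_i(c)e^2\quad\text{and}\quad J'\psi(c)x_i=0.
\end{equation}

Put ${\cal E}=J'\oplus(H\otimes J')$, $\Phi=\phi'\oplus\sigma$ and
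$\Psi=\psi\oplus\sigma$. On a dense submodule of ${\cal E}$, define
$$
V\Big(b_0\oplus\sum_i\sigma(d_i)\xi_i\otimes eb_i\Big)=b_0+\sum_i\psi(d_i)x_ib_i
\qquad(b_i\in J',\ d_i\in C),
$$
the sums being finite. By (\ref{xi}), $V(\zeta)^*V(\zeta')=\langle\zeta,\zeta'\rangle$.
So $V$ is well defined and extends to an isometric $J'$-module map ${\cal E}\to B$.
Moreover,
\begin{equation}\label{inter}
V(\Psi(c)\zeta)=\psi(c)V(\zeta)\quad\text{and}\quad
V(\Phi(c)\zeta)=\phi'(c)V(\zeta).
\end{equation}
The first equation is clear. The second follows because $\phi'(c)-\psi(c)$ lies in
$J'$, and so annihilates each $\psi(d)x_i$.

As $V$ preserves inner products, there is a homomorphism
$\Lambda:{\cal K}({\cal E})\to B$ which sends the rank one operator
$\zeta\langle\zeta',\cdot\,\rangle$ to $V(\zeta)V(\zeta')^*$. It sends $b\oplus0$ to
$b$ for $b\in J'$. Together with (\ref{inter}), this gives, for
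$k\in{\cal K}({\cal E})$,
$$
\Lambda(\Phi(c)k)=\phi'(c)\Lambda(k),\qquad
\Lambda(k\Psi(c))=\Lambda(k)\psi(c),\qquad
\Lambda(\Phi(c)-\Psi(c))=\phi'(c)-\psi(c).
$$
Take $v_s$ from \ref{DE} and put $w_s=1+\Lambda(v_s-1)$. This is a continuous path
of unitaries in $B$, and
$$
\phi'(c)w_s-w_s\psi(c)=\Lambda\big(\Phi(c)v_s-v_s\Psi(c)\big)\to0.\qedhere
$$
\end{proof}

\section{Asymptotic unitary equivalence}

\begin{thm}\label{main}
Let $C$ be a unital separable amenable \CA\ satisfying the UCT, and let $A$ be a
unital separable simple \CA\ with $TR(A)\le1$. For unital monomorphisms
$\phi,\psi:C\to A$, the following are equivalent:

{\rm (1)} $\phi$ and $\psi$ are asymptotically unitarily equivalent;

{\rm (2)} $[\phi]=[\psi]$ in $KK(C,A)$, $\phi^{\ddag}=\psi^{\ddag}$,
$\phi_T=\psi_T$ and $\overline{R}_{\phi,\psi}=0$;

{\rm (3)} $[\phi]=[\psi]$ in $KK(C,A)$, $\phi_T=\psi_T$ and
$\overline{R}_{\phi,\psi}=0$.
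\end{thm}

\begin{proof}
That (1) implies (2) is \ref{nec}, and (2) clearly implies (3). Assume (3). If $A$
is a matrix algebra, then $\phi$ and $\psi$ are finite dimensional representations
with the same character, so they are unitarily equivalent. Suppose now that $A$ is
infinite dimensional.

Take $u$ from \ref{vanish} and $w_s$ from \ref{destab}. The unitaries $uw_s\in B$
satisfy $\|\phi(c)uw_s-uw_s\psi(c)\|\to0$ for all $c\in C$. Lift $s\mapsto uw_s$ to a
continuous path $s\mapsto W_s$ in $C_b([0,\infty),A)$. With $\{c_m\}$ dense in the
unit ball of $C$, put
\begin{multline*}
\ep(s,t)=\|W_s(t)^*W_s(t)-1\|+\|W_s(t)W_s(t)^*-1\|\\
+\sum_{m=1}^\infty2^{-m}\|\phi(c_m)W_s(t)-W_s(t)\psi(c_m)\|.
\end{multline*}
Then $\ep(s)=\limsup_{t\to\infty}\ep(s,t)$ tends to zero as $s\to\infty$. The
functions $\ep(\cdot,t)$ are equicontinuous. So for each $n\ge1$ there is $T_n$ such
that
$$
\ep(s,t)\le\ep(s)+1/n\quad\text{for all } s\in[n-1,n]\text{ and } t\ge T_n.
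$$
Choose a continuous function $t(s)\ge0$ with $t(s)\ge T_n$ on $[n-1,n]$ for every
$n$. Then $s\mapsto W_s(t(s))$ is a continuous path in $A$, and
$\ep(s,t(s))\to0$. For large $s$ the element $W_s(t(s))$ is invertible. The unitaries
$U_s$ in its polar decomposition form a continuous path with
$\|U_s-W_s(t(s))\|\to0$. Hence
$$
\lim_{s\to\infty}U_s^*\phi(c)U_s=\psi(c)\quad\text{for all } c\in C.\qedhere
$$
\end{proof}

Theorem 7.2 of \cite{Lin} is the equivalence of (1) and (2) in the case that $C$ is
simple and $TR(C)\le1$.

\end{document}
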